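\documentclass[12pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{{\bf 1}}

\title{Estimation of Smooth Functionals in Structured Normal Models:\\ a Necessary and Sufficient Condition for Efficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We observe i.i.d.\ vectors $X_1,\dots,X_n\sim N(\mu,I_d)$ whose mean belongs to a given set $M\subset\R^d$. The dimension is arbitrary, and the only assumption on $M$ is that it is closed and solid, that is, stable under decreasing the absolute values of coordinates. This covers sparsity of any pattern, ellipsoids, $\ell_p$-bodies and Besov bodies. Let $\eps_n$ be the minimax rate of estimation of $\mu$ in $M$, and let $r_n$ be the minimax radius of detection of a nonzero $\mu\in M$. We prove that the functionals in the unit ball of the H\"older space $C^s$, $s>1$, admit asymptotically efficient estimators if and only if
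$$
\eps_n^s+r_n^2=o(n^{-1/2}).
$$
Moreover, if $s\le 3$ or $r_n^2\lesssim n^{-1/2}$, then the worst minimax error over this ball is of order $(n^{-1/2}+\eps_n^s+r_n^2)\wedge1$, with constants that depend neither on $d$ nor on $M$. Outside this range, terms of higher order can dominate. The estimators rest on a localization theorem: in every solid set, the data single out $O(n^2r_n^4)$ coordinates that carry all of $\mu$ up to an error $O(r_n)$.
\end{abstract}

\section{Introduction.}

The goal of this paper is to find out how smooth a functional of a structured high-dimensional parameter has to be in order to be estimated efficiently. For the $d$-dimensional normal model without structural constraints, Koltchinskii and Zhilova \cite{KZ} showed that functionals of smoothness $s$ can be estimated with the optimal rate $n^{-1/2}+(d/n)^{s/2}$. Thus, for $d\asymp n^{\alpha}$, the threshold for efficiency is $s=1/(1-\alpha)$. This theory is void for $d\ge n$, where inference has to rely on sparsity, regularity or other structure. We determine what replaces the dimension for every parameter set that is stable under shrinkage of coordinates. The answer involves two characteristics of the set, and only one of them can be compensated by smoothness. We treat functionals of the mean, the covariance being known.

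\subsection{Main results.}

Let $X_1,\dots,X_n$ be i.i.d.\ $N(\mu,I_d)$ with sample mean $\bar X$, and let $\|\cdot\|$ be the Euclidean norm. We call a nonempty closed set $M\subset\R^d$ \emph{solid} if
$$
\mu\in M\ \text{ and }\ |\nu_i|\le|\mu_i|,\ i=1,\dots,d\quad\Longrightarrow\quad\nu\in M.
$$
Throughout, $\mu$ belongs to a solid set $M$, which need not be convex, bounded or permutation invariant.

Let ${\mathcal H}(\eps)$ be the logarithm of the largest cardinality of an $\eps$-separated subset of $M$ contained in a ball of radius $2\eps$. The first characteristic of $M$ is
$$
\eps_n:=\inf\{\eps\ge n^{-1/2}:{\mathcal H}(\eps)\le n\eps^2\}.
$$
Up to the floor $n^{-1/2}$, this is the minimax rate of estimation of $\mu$ (Lemma \ref{lem:entropy}). The second characteristic is the \emph{detection radius}
$$
r_n:=\inf\{r\ge n^{-1/2}:{\mathcal E}(r)\le1/2\},\qquad
{\mathcal E}(r):=\inf_{\phi}\Bigl[\Prob_0\{\phi=1\}+\sup_{\mu\in M,\|\mu\|\ge r}\Prob_\mu\{\phi=0\}\Bigr],
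$$
where $\phi$ ranges over all tests and $\sup\emptyset:=0$. For $M=\R^d$ we have $n\eps_n^2\asymp d$ and $nr_n^2\asymp\sqrt d$. In general, neither characteristic determines the other.

We write $s=k+\rho$ with an integer $k\ge1$ and $\rho\in(0,1]$. The space $C^s=C^s(\R^d)$ is defined through the operator norms of derivatives, as in \cite{KZ} (see Section \ref{sec:prelim}).

\begin{theorem}\label{th:upper}
For every $f\in C^s$ there exists an estimator $T_f$ such that
\begin{align}\label{eq:upper}
&\sup_{\mu\in M}\bigl\|T_f-f(\mu)-\langle f'(\mu),\bar X-\mu\rangle\bigr\|_{L_2(\Prob_\mu)}\nonumber\\
&\qquad\lesssim_s\|f\|_{C^s}\Bigl[\Bigl(\eps_n^s+r_n^2\,(1\vee\sqrt n\,r_n^2)^{(k-2)_+}\Bigr)\wedge1\Bigr].
\end{align}
\end{theorem}

The linear term in \eqref{eq:upper} is normal with variance $\sigma_f^2(\mu)/n$, where $\sigma_f(\mu):=\|f'(\mu)\|$. The price to be paid above this variance is measured by
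$$
\Delta_n(M;s):=\sup_{\|f\|_{C^s}\le1}\ \inf_T\ \sup_{\mu\in M}\Bigl(\|T-f(\mu)\|_{L_2(\Prob_\mu)}-\frac{\sigma_f(\mu)}{\sqrt n}\Bigr)_+,
$$
the infimum being over all estimators.

\begin{theorem}\label{th:lower}
For every solid set $M$ and every $s>1$,
$$
\Delta_n(M;s)+n^{-(s\wedge2)/2}\gtrsim_s(\eps_n^s+r_n^2)\wedge1.
$$
\end{theorem}

Suppose that $M$ contains a vector of norm $n^{-1/2}$, so that linear functionals cost $n^{-1/2}$. If $s\le3$ or $r_n^2\lesssim n^{-1/2}$, the two theorems give
\begin{equation}\label{eq:rate}
\sup_{\|f\|_{C^s}\le1}\inf_T\sup_{\mu\in M}\|T-f(\mu)\|_{L_2(\Prob_\mu)}\asymp_s\bigl(n^{-1/2}+\eps_n^s+r_n^2\bigr)\wedge1 .
\end{equation}
For every $s>1$, they also settle the question of efficiency.

\begin{theorem}\label{th:eff}
Let $s>1$ and let $M_n\subset\R^{d_n}$ be an arbitrary sequence of solid sets. The following statements are equivalent as $n\to\infty$.
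\begin{itemize}
\item[(i)] $\eps_n^s+r_n^2=o(n^{-1/2})$.
\item[(ii)] There are estimators $T_f$ such that, uniformly in $\|f\|_{C^s}\le1$ and $\mu\in M_n$, the $L_2(\Prob_\mu)$-norm of
$\sqrt n\,(T_f-f(\mu))-\sqrt n\,\langle f'(\mu),\bar X-\mu\rangle$ tends to $0$.
\item[(iii)] $\Delta_n(M_n;s)=o(n^{-1/2})$.
\end{itemize}
Similarly, the left hand side of \eqref{eq:rate} is $O(n^{-1/2})$ if and only if $\eps_n^s+r_n^2=O(n^{-1/2})$.
\end{theorem}

By (ii), $n\E_\mu(T_f-f(\mu))^2-\sigma_f^2(\mu)\to0$ uniformly. Also, $\sqrt n(T_f-f(\mu))/\sigma_f(\mu)$ is asymptotically standard normal as long as $\sigma_f(\mu)$ is bounded away from zero. We call this efficiency, as in \cite{INK,Nem00}: $\sigma_f^2(\mu)$ is the information bound at the points where the constraint is locally inactive.

If $n\eps_n^2\asymp n^\alpha$ and $nr_n^2\asymp n^\beta$, condition (i) becomes
$$
s(1-\alpha)>1\quad\text{and}\quad\beta<1/2.
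$$
The first requirement is the threshold of \cite{KZ}, with entropy in place of dimension. The second is invisible in the unconstrained model, where $\beta=\alpha/2$, and no amount of smoothness can replace it. We will also see that $\eps_n\lesssim\sqrt n\,r_n^2$. Hence, as soon as $\beta<1/2$, all sufficiently smooth functionals can be estimated efficiently.

\begin{example}{\bf Sparse means.}
Let $M$ consist of the vectors with at most $\ell$ nonzero coordinates. Then $n\eps_n^2\asymp\ell\log(ed/\ell)$ and $nr_n^2\asymp\ell\log(e+d/\ell^2)\wedge\sqrt d$, see \cite{Johnstone,Baraud,CCT}. Efficient estimation is therefore possible exactly when
$$
\ell\log(ed/\ell)=o(n^{1-1/s})\quad\text{and}\quad \ell\log(e+d/\ell^2)\wedge\sqrt d=o(\sqrt n).
$$
For $d=o(n)$, smoothness permits a sparsity $\ell$ far above $\sqrt n$. For $d\ge n^{1+\delta}$ with a fixed $\delta>0$, the condition is $\ell\log d=o(\sqrt n)$ for every $s\ge2$.
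\end{example}

\begin{example}{\bf $\ell_p$-bodies.}
Let $M=\{\mu\in\ell_2:\sum_i(i^{b}|\mu_i|)^p\le1\}$ with $b>0$ and $0<p\le2$ (see Remark \ref{rem:hilbert}), and let $\sigma:=b+1/p-1/2$. Up to logarithmic factors, $n\eps_n^2=n^{1/(2\sigma+1)}$ and $nr_n^2=n^{p/(4bp+2)}$, see \cite{Johnstone,IS}. Thus efficiency holds if $\sigma>\frac1{2p}$ and $s>1+\frac1{2\sigma}$. It fails, together with $\sqrt n$-consistency, if one of these inequalities is reversed. The Kolmogorov widths of $M$ decay as $N^{-b}$, so for $p<2$ they do not determine the threshold.
\end{example}

The restriction under which \eqref{eq:rate} was stated cannot be removed, because the last factor in \eqref{eq:upper} is attained.

\begin{proposition}\label{prop:ball}
Let $s>3$, $n\ge n_0(s)$ and $n\le d\le n^{k/(k-1)}$. Let $M$ be the Euclidean ball of radius $\delta:=d^{(k-1)/(2k)}n^{-1/2}$ centered at $0$. Then
$$
\Delta_n(M;s)\asymp_s\delta^k\asymp_s r_n^2(\sqrt n\,r_n^2)^{k-2}.
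$$
This is of larger order than $\eps_n^s+r_n^2$ if $n\ll d\ll n^{k/(k-1)}$.
\end{proposition}

We now describe the method. The Taylor expansion of $f$ around a pilot estimator leaves a remainder $\eps_n^s$ and reduces the problem to multilinear forms. In dimension $N$, the unbiased estimator of a form of degree $j$ has an error of order $N^{(j-1)/2}n^{-j/2}$. This is useless for $N=d\gg n$, and in general no fixed subspace of smaller dimension approximates $M$. The way out is a subspace chosen from the data. For $S\subset\{1,\dots,d\}$, let $\mu_S$ be the projection of $\mu$ onto the coordinates in $S$.

\begin{theorem}\label{th:loc}
For every solid set $M$ there exists a random set $\hat S=\hat S(\bar X)\subset\{1,\dots,d\}$ such that
$$
\sup_{\mu\in M}\E_\mu|\hat S|\lesssim n^2r_n^4\quad\text{and}\quad\sup_{\mu\in M}\E_\mu\|\mu_{\hat S^c}\|^2\lesssim r_n^2 .
$$
\end{theorem}

In words, the ability to detect a signal implies the ability to locate it, with absolute constants. Most of the paper is devoted to this theorem. The obstacle is that the part of the signal missed by a selection rule depends on the noise, and so it cannot serve as an alternative in a testing problem. We run a sequential selection rule twice, with independent noise, and show that the part missed \emph{both} times is undetectable.

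\begin{remark}\label{rem:hilbert}
Since no constant depends on $d$, Theorems \ref{th:upper}--\ref{th:eff} also hold for compact solid sets $M\subset\ell_2$ in the Gaussian white noise model. The proof of the lower bound does not change. For the upper bound, use the first $d$ coordinates and let $d\to\infty$, noting that $M$ and $f'(M)$ are compact.
\end{remark}

\begin{remark}
Three questions are left open. We do not find the rate for each individual set when both $s>3$ and $r_n^2\gg n^{-1/2}$, a range in which $\sqrt n$-consistency is impossible. The proof of Theorem \ref{th:loc} uses the knowledge of the covariance, so the structured version of the full problem of \cite{KZ}, with unknown $\Sigma$, is not covered. Finally, $\hat S$ is obtained from a minimax theorem, and we make no computational claims.
\end{remark}

We write $A\lesssim B$ if $A\le CB$ with an absolute constant $C$, and $A\asymp B$ if $A\lesssim B\lesssim A$. Subscripts list the parameters on which $C$ may depend. The letter $Z$ stands for a standard normal variable or vector, independent of the parameter.

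\subsection{Related work.}

The problem of smoothness thresholds for general functionals goes back to Ibragimov, Nemirovski and Khasminskii \cite{INK} and Nemirovski \cite{Nem90,Nem00}. They considered sets of signals with polynomially decaying Kolmogorov widths and imposed Hilbert--Schmidt conditions on the higher derivatives. Their thresholds are optimal for the worst set with the given widths. Theorem \ref{th:eff} gives the threshold for each solid set, under conditions on operator norms only.

In high-dimensional models, the rate $n^{-1/2}+(d/n)^{s/2}$ was obtained by bootstrap chains in \cite{KZshift,KZ,K22}, following \cite{K21}, and by Taylor expansions in \cite{ZLZ,KL,CK}. The closest of these to our upper bound is the paper of Chang and Kuchibhotla \cite{CK}, which allows a pilot estimator more accurate than the sample mean. In our model, their conditions for efficiency are $\eps_n^s=o(n^{-1/2})$ and $d=o(n)$. The passage from $d=o(n)$ to the necessary condition $r_n^2=o(n^{-1/2})$ is the main contribution here. The use of Taylor expansions with independent subsamples is taken from these works. The lower bound $\eps_n^s$ adapts Nemirovski's construction of functionals from bumps.

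Detection radii and the rates for $\|\mu\|^2$ are known for many particular classes \cite{BR,DN,Baraud,IS,CL,CCT}. For quadratically convex solid sets, introduced in \cite{DLM}, fixed subspaces suffice and Kolmogorov widths determine the detection radius \cite{Neykov}. For convex orthosymmetric sets, Jia and Polyanskiy \cite{JP} bounded the complexity of estimation by that of detection, up to a logarithm of the dimension. They did so by extracting a hard testing prior from an estimator, a strategy that we share. Detection for general sets of directions is studied in \cite{APV}. The characterization of $\eps_n$ by local entropy is due to Le Cam and Birg\'e \cite{Birge}; see \cite{PN} for star-shaped sets. The squaring of conditional expectations in Section \ref{sec:dec} was suggested by Borell's reverse hypercontractive inequality \cite{Borell}, although that inequality is not used.

Section \ref{sec:prelim} collects preliminary facts. Section \ref{sec:dec} contains the decoupling bound, and Section \ref{sec:loc} derives Theorem \ref{th:loc} from it. The estimators are constructed in Section \ref{sec:bias}, where Theorem \ref{th:upper} is proved. The remaining proofs are given in Section \ref{sec:proofs}.

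\section{Preliminaries: smoothness, entropy and second moments.}\label{sec:prelim}

We view $f^{(j)}(x)$ as a symmetric $j$-linear form and equip it with the operator norm. For $s=k+\rho$,
$$
\|f\|_{C^s}:=\max_{0\le j\le k}\sup_x\|f^{(j)}(x)\|\ \vee\ \sup_{x\ne y}\frac{\|f^{(k)}(x)-f^{(k)}(y)\|}{\|x-y\|^\rho}.
$$
The remainder of the Taylor expansion of order $k$ with increment $h$ is at most $\|f\|_{C^s}\|h\|^s$. If $\varphi\in C^\infty(\R)$ is constant on $[2,\infty)$, then the derivatives of $x\mapsto\varphi(\|x\|^2)$ are bounded by constants independent of $d$.

The first lemma is standard. We prove it in the form needed later.

\begin{lemma}\label{lem:entropy}
(i) Let $K,p\ge1$ and $Y\sim N(\mu,(K/n)I_d)$. There is an estimator $\hat\mu(Y)$ with $\E_\mu\|\hat\mu-\mu\|^p\lesssim_{K,p}\eps_n^p$ for all $\mu\in M$.

(ii) Let $\eps_n\ge2n^{-1/2}$ and $0<\delta\le\eps_n/20$. There are $\delta$-separated points $\mu_1,\dots,\mu_N\in M$ such that, if $\mu=\mu_J$ with $J$ uniform, every estimator of $J$ errs with probability at least $1/3$.

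In particular, $\eps_n^2\lesssim n^{-1}+\inf_{\tilde\mu}\sup_{\mu\in M}\E_\mu\|\tilde\mu-\mu\|^2$.
\end{lemma}

\begin{proof}
Since $\lambda M\subset M$ for $\lambda\in[0,1]$, the function ${\mathcal H}$ is nonincreasing.

(i) Let $\eps:=2\eps_n$, so that ${\mathcal H}(\eps)\le n\eps^2$ and $n\eps^2\ge1$. Let ${\mathcal N}$ be a maximal $\eps$-separated subset of $M$, and let $\hat\mu$ be a point of ${\mathcal N}$ closest to $Y$. The points of ${\mathcal N}$ in a ball of radius $2^j\eps$ can be covered by $e^{{\mathcal H}(\eps)}$ balls of half this radius. By induction, there are at most $e^{jn\eps^2}$ of them for $j\ge1$.

Fix $\mu^*\in{\mathcal N}$ within $\eps$ of $\mu$, and let $\nu\in{\mathcal N}$ be at distance $t\ge2\eps$ from $\mu$. If $\hat\mu=\nu$, then $\langle Y-\mu,\nu-\mu^*\rangle\ge3t^2/8$. Since $\|\nu-\mu^*\|\le3t/2$, this has probability at most $e^{-nt^2/(32K)}$. Hence, for $l\ge1$,
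$$
\Prob_\mu\{\|\hat\mu-\mu\|\ge2^l\eps\}\le\sum_{j\ge l}\exp\Bigl\{-n\eps^2\Bigl(\frac{4^j}{32K}-j-1\Bigr)\Bigr\},
$$
which implies the claim.

(ii) For $\eps:=\eps_n/2$ we have ${\mathcal H}(\eps)>n\eps^2\ge1$. Multiplying the corresponding set by $\delta/\eps$, we get $N\ge3$ points of $M$ that are $\delta$-separated and lie in a ball of radius $2\delta$, with $\log N>n\eps^2$. The mutual information between $J$ and the data is at most $2n\delta^2\le(\log N)/50$. By Fano's inequality, the probability of error is at least $1-1/50-\log2/\log3>1/3$.
\end{proof}

In the rest of this section and in the next two, we rescale the noise to be standard and put
$$
\Theta:=\sqrt n\,M,\qquad D:=2nr_n^2\ge2 .
$$
The detection radius enters the proof of Theorem \ref{th:loc} only through the following consequence of Ingster's second moment method \cite{IS}.

\begin{lemma}\label{lem:second}
Let $\vartheta$ be a random element of $\Theta$ and let $\vartheta'$ be its independent copy. If $\E\prod_i\cosh(\vartheta_i\vartheta_i')\le e^m$, then
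$$
\Prob\{\|\vartheta\|^2\ge zD\}\le e^{m/2-z/3},\qquad z\ge1.
$$
\end{lemma}

\begin{proof}
Suppose the probability is $q>0$. Condition $\vartheta$ on this event and multiply its coordinates by independent random signs. Call the result $\eta$, and let $\eta'$ be its independent copy. Then $\E e^{\langle\eta,\eta'\rangle}\le e^m/q^2$.

The vector $\eta/\sqrt z$ belongs to $\Theta$ and has squared norm at least $D$. As ${\mathcal E}(\sqrt2\,r_n)\le1/2$, the laws of $\eta/\sqrt z+Z$ and $Z$ are at total variation distance at least $1/2$. Their $\chi^2$-divergence is therefore at least $1$. By Jensen's inequality,
$$
2\le1+\chi^2=\E e^{\langle\eta,\eta'\rangle/z}\le(e^m/q^2)^{1/z},
$$
so $q\le e^{m/2}2^{-z/2}\le e^{m/2-z/3}$.
\end{proof}

\section{Sequential truncation and decoupling.}\label{sec:dec}

Let $\theta$ be a random element of $\Theta$ that takes finitely many values. Coordinates that vanish a.s.\ play no role and are discarded. Put
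$$
Y:=\theta+Z,\qquad \F_i:=\sigma(Y_1,\dots,Y_i),\qquad R:=\E\|\theta\|^2 .
$$
Fix $b\in(0,1]$ and define
\begin{equation}\label{eq:caps}
u_i:=\E[\theta_i^2\wedge1\mid\F_{i-1}]>0,\qquad
\Lambda_i:=\begin{cases}1+\log(b/u_i),&u_i\le b,\\0,&u_i>b,\end{cases}\qquad
v_i:=\theta_i^2\wedge\Lambda_i .
\end{equation}
Thus a coordinate is removed if the previous observations make it look significant, and it is truncated otherwise. The goal of this section is to bound what remains.

\begin{proposition}\label{prop:dec}
We have $\E\sum_iv_i\lesssim\sqrt{RD(1+bR)}$.
\end{proposition}

The proof is an induction over the coordinates, based on two lemmas in dimension one. Recall that, for real $\theta$, the variable $(\theta+Z)^2$ has the law $\chi^2_{1+2N}$, where $N$ is Poisson with mean $\theta^2/2$. For $\Lambda\ge1$, let
$$
H(y):=\exp\{(y^2\wedge\Lambda)/8\},\qquad\psi(y):=H(y)-\E H(Z).
$$
Since $H\ge1$ and $\E H(Z)\le\sqrt{4/3}<1.2$, we have $\psi\ge-0.2$ and $|\psi|\le H$.

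\begin{lemma}\label{lem:psi}
There are absolute constants $\beta_0\in(0,1)$ and $C_0>0$ such that, for all $\Lambda\ge1$, $\theta\in\R$ and $\lambda\in[0,1]$,
$$
\bigl(1+\lambda g_0(\theta^2\wedge\Lambda)\bigr)\,\E\frac1{1+\lambda\psi(\theta+Z)}\le1+C_0\lambda^2,\qquad\text{where }g_0(v):=e^{\beta_0v}-1.
$$
\end{lemma}

\begin{proof}
The expectation is nonincreasing in $|\theta|$, so we may assume that $v:=\theta^2\le\Lambda$. Write $\psi$ for $\psi(\theta+Z)$.

Let $v\le64$, and let $H_1$ be the function $H$ for $\Lambda=1$. Both $H_1$ and $H-H_1$ are nondecreasing in $|y|$. The Poisson representation therefore gives
$$
\E\psi\ge(1-e^{-v/2})\bigl(\E H_1(\chi_3)-\E H_1(\chi_1)\bigr)\ge c_1v
$$
with an absolute constant $c_1>0$. Also $\E\psi^2\le\E e^{(\theta+Z)^2/4}\lesssim1$. Since $(1+x)^{-1}\le1-x+2x^2$ for $x\ge-1/2$, the expectation in the lemma is at most $1-c_1\lambda v+C\lambda^2$. It remains to choose $\beta_0\le1/64$ so that $g_0(v)\le c_1v$ on $[0,64]$.

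Let $v>64$. With probability at least $1-e^{-v/8}$ we have $|\theta+Z|\ge\sqrt v/2$, and then $\psi\ge h:=e^{v/32}-1.2$. Hence
$$
\E\frac1{1+\lambda\psi}\le\frac1{1+\lambda h}+e^{-v/8}\frac{\lambda(h+0.2)}{(1-0.2\lambda)(1+\lambda h)}\le\frac{1+\lambda}{1+\lambda h}.
$$
Since $1+2g_0(v)\le2e^{v/64}-1\le h$, we have $(1+\lambda)(1+\lambda g_0(v))\le1+\lambda h$. This completes the proof.
\end{proof}

\begin{lemma}\label{lem:one}
There is an absolute constant $\beta\in(0,1)$ such that the following holds with $g(v):=e^{\beta v}-1$. Let $\zeta$ be a random element, let $\theta$ be a real function of $\zeta$, and let $Y=\theta+Z$ with $Z$ independent of $\zeta$. Suppose that $0<u:=\E(\theta^2\wedge1)\le b\le1$, and put $\Lambda:=1+\log(b/u)$. Then, for every bounded $p=p(\zeta,Y)\ge0$ and $\bar p:=\E[p\mid\zeta]$,
$$
(\E\bar p^{\,2})^2+\bigl(\E\,g(\theta^2\wedge\Lambda)\bar p^{\,2}\bigr)^2\le e^{4bu}\,\E\bigl(\E[p^2\mid Y]\bigr)^2 .
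$$
\end{lemma}

\begin{proof}
Denote the right hand side by $W^2$. By homogeneity we may assume that $W=1$. Put $w_0:=\E\bar p^{\,2}$ and $w_1:=\E\,g_0(\theta^2\wedge\Lambda)\bar p^{\,2}$, and let $\lambda\in[0,1]$. By the Cauchy--Schwarz inequality,
$$
\bar p^{\,2}\le\E\bigl[p^2(1+\lambda\psi(Y))\mid\zeta\bigr]\ \E\bigl[(1+\lambda\psi(Y))^{-1}\mid\zeta\bigr].
$$
Lemma \ref{lem:psi} and a second application of the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:w0w1}
w_0+\lambda w_1\le(1+C_0\lambda^2)\,\E\bigl[p^2(1+\lambda\psi(Y))\bigr]\le(1+C_0\lambda^2)\,e^{-2bu}\,\E^{1/2}(1+\lambda\psi(Y))^2 .
\end{equation}
In the Poisson representation, $\Prob\{N\ge1\}\le u$. Since $u\le b\le1$, it follows that
$$
\E\psi(Y)\le ue^{\Lambda/8}\le2\sqrt{bu},\qquad\E\psi^2(Y)\le\E H^2(Z)+ue^{\Lambda/4}\le4 .
$$
Thus $\E(1+\lambda\psi(Y))^2\le1+4bu+5\lambda^2\le e^{4bu}(1+3\lambda^2)^2$. With $C_1:=4C_0+3$, bound \eqref{eq:w0w1} becomes
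$$
w_0+\lambda w_1\le1+C_1\lambda^2,\qquad\lambda\in[0,1].
$$
Taking $\lambda=0$ and $\lambda=1$, we get $w_0\le1$ and $w_1\le2C_1$. We may then take $\lambda=w_1/(2C_1)$, which yields
$$
w_0^2+\frac{w_1^2}{4C_1}\le w_0+\frac{w_1^2}{4C_1}\le1 .
$$
Finally, for $\beta:=\beta_0/(2\sqrt{C_1})$, convexity of $g_0$ gives $g\le g_0/(2\sqrt{C_1})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dec}]
\emph{Step 1: a submartingale.} Fix an integer $m\ge1$ and define
$$
E_i:=\Bigl\{u_i\le b,\ 4b\sum_{l\le i}u_l\le m\Bigr\}\in\F_{i-1},\qquad v_i^m:=v_i\one_{E_i}.
$$
For $0\le i\le d$ and $I\subset\{i+1,\dots,d\}$, let
$$
p_{I,i}:=\E\Bigl[\prod_{l\in I}\sqrt{g(v^m_l)}\ \Big|\ \theta,\F_i\Bigr],\qquad w_{I,i}:=\E[p_{I,i}^2\mid\F_i],\qquad G_i:=\sum_{I\subset\{i+1,\dots,d\}}w_{I,i}^2 .
$$
The empty set is included, so $G_d=1$. Let $i\ge1$ and $I\subset\{i+1,\dots,d\}$. Since $v_i^m$ is a function of $\theta,Y_1,\dots,Y_{i-1}$,
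$$
p_{I,i-1}=\E[p_{I,i}\mid\theta,\F_{i-1}],\qquad p_{I\cup\{i\},i-1}^2=g(v_i^m)\,p_{I,i-1}^2 .
$$
On $E_i$, apply Lemma \ref{lem:one} conditionally on $\F_{i-1}$. The role of $\zeta$ is played by the vector $\theta$, the observation is $Y_i$, and $p=p_{I,i}$. We get
$$
w_{I,i-1}^2+w_{I\cup\{i\},i-1}^2\le\exp\{4bu_i\one_{E_i}\}\,\E[w_{I,i}^2\mid\F_{i-1}].
$$
Outside $E_i$ the second term vanishes, and the same bound follows from Jensen's inequality. Summing over $I$, we see that $G_i\exp\{4b\sum_{l\le i}u_l\one_{E_l}\}$ is a submartingale. Therefore
\begin{equation}\label{eq:G0}
G_0\le\E\exp\Bigl\{4b\sum_{i\le d}u_i\one_{E_i}\Bigr\}\le e^m .
\end{equation}

\emph{Step 2: two runs.} Let $\tilde Y=\theta+\tilde Z$ be a second observation of the same $\theta$, with independent noise. A tilde marks the quantities computed from $\tilde Y$. Put $\bar v_i^m:=v_i^m\wedge\tilde v_i^m$ and $\bar v_i:=v_i\wedge\tilde v_i$. By conditional independence given $\theta$,
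$$
w_{I,0}=\E\prod_{i\in I}\sqrt{g(v_i^m)g(\tilde v_i^m)}\ge\E\prod_{i\in I}g(\bar v_i^m).
$$
Let $\vartheta_i:=\sqrt{\beta\bar v_i^m}$. Then $\vartheta\in\Theta$, because $\vartheta_i\le|\theta_i|$. Comparison of power series shows that $\cosh(xy)\le1+(e^{x^2}-1)(e^{y^2}-1)$. Hence, by \eqref{eq:G0}, an independent copy $\vartheta'$ of $\vartheta$ satisfies
$$
\E\prod_i\cosh(\vartheta_i\vartheta_i')\le\sum_{I\subset\{1,\dots,d\}}\Bigl(\E\prod_{i\in I}g(\bar v_i^m)\Bigr)^2\le G_0\le e^m .
$$
By Lemma \ref{lem:second},
\begin{equation}\label{eq:tailm}
\Prob\Bigl\{\beta\sum_i\bar v_i^m\ge zD\Bigr\}\le e^{m/2-z/3},\qquad z\ge1 .
\end{equation}

\emph{Step 3: conclusion.} Let $V:=4b\max(\sum_iu_i,\sum_i\tilde u_i)$, so that $\E V\le8bR$. On the event $\{V\le m\}$ we have $\bar v^m=\bar v$. Split the probability space into the events $\{m-1\le V<m\}$, and use \eqref{eq:tailm} with $z=6m+t$, $t\ge0$. This gives
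$$
\Prob\Bigl\{\beta\sum_i\bar v_i\ge D(6V+6+t)\Bigr\}\le\sum_{m\ge1}e^{-3m/2-t/3}\le e^{-t/3}.
$$
Thus $\beta\,\E\sum_i\bar v_i\le D(48bR+9)$. Finally,
$$
\E[v_i\mid\theta]=\int_0^{\theta_i^2}\Prob\{v_i>t\mid\theta\}\,dt\le|\theta_i|\Bigl(\int_0^\infty\Prob\{v_i>t\mid\theta\}^2dt\Bigr)^{1/2}=|\theta_i|\,\E^{1/2}[\bar v_i\mid\theta].
$$
By the Cauchy--Schwarz inequality, $\E\sum_iv_i\le(R\,\E\sum_i\bar v_i)^{1/2}$, and the claim follows.
\end{proof}

\section{Localization of the mean.}\label{sec:loc}

We first show that one pass through the coordinates captures a fixed fraction of the signal.

\begin{proposition}\label{prop:pass}
There are absolute constants $\kappa,C_2>0$ such that the following holds with $\gamma:=\kappa/D$. For every $\theta$ as in Section \ref{sec:dec}, there is a random set $A$ with $\{i\in A\}\in\F_i$ for all $i$ and
$$
\E\|\theta_{A^c}\|^2+\gamma\,\E|A|\le\frac R{40}+C_2D .
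$$
\end{proposition}

\begin{proof}
With $\Lambda_i$ defined in \eqref{eq:caps}, let $A:=\{i:Y_i^2\ge8\Lambda_i\}$. Note that $i\in A$ whenever $u_i>b$.

If $u_i\le b$ and $i\in A$, then either $Z_i^2\ge2\Lambda_i$ or $\theta_i^2\ge2\Lambda_i\ge1$. Given $\F_{i-1}$, these events have probabilities at most $2e^{-\Lambda_i}\le u_i/b$ and $u_i$. So $\Prob\{i\in A\mid\F_{i-1}\}\le2u_i/b$ in all cases, and $\E|A|\le2R/b$.

Next, we claim that $\theta_i^2\,\Prob\{i\notin A\mid\theta,\F_{i-1}\}\le32v_i$. This is clear if $\Lambda_i=0$ or $\theta_i^2\le32\Lambda_i$. Otherwise $i\notin A$ forces $Z_i$ to be at least $|\theta_i|/2$ in the direction opposite to $\theta_i$. The left hand side is then at most $\theta_i^2e^{-\theta_i^2/8}\le3\le3v_i$. By Proposition \ref{prop:dec},
$$
\E\|\theta_{A^c}\|^2\le C\sqrt{RD}+C\sqrt{bD}\,R\le\frac R{120}+30C^2D+C\sqrt{bD}\,R
$$
with an absolute constant $C\ge1$. Take $b:=(120C)^{-2}/D$ and $\gamma:=b/240$.
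\end{proof}

Iterating this proposition would add a new set of coordinates at each dyadic scale of the signal, which costs a logarithmic factor. We avoid this by following the Bayes risk as the sample size grows continuously.

\begin{proof}[Proof of Theorem \ref{th:loc}]
\emph{Step 1: the Bayes risk.} Consider the loss $\|\theta_{S^c}\|^2+\gamma|S|$, with $\gamma$ from Proposition \ref{prop:pass}. Let $\theta$ have a finitely supported prior on $\Theta$. Let $W(t):=t\theta+B(t)$, where $B$ is an independent standard Brownian motion in $\R^d$, and put
$$
\G_t:=\sigma(W(t'),t'\le t),\qquad z_i(t):=\gamma^{-1}\E[\theta_i^2\mid\G_t].
$$
The Bayes risk at time $t$ is
$$
\Phi(t):=\gamma\sum_i\E\,(z_i(t)\wedge1).
$$
Let $\Psi(t)\le\gamma d$ be its supremum over all such priors. For $K\ge1$, observing $\theta$ up to time $t$ is equivalent to observing $\theta/\sqrt K\in\Theta$ up to time $Kt$. Hence
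\begin{equation}\label{eq:scaling}
\Psi(t)\le K\Psi(Kt).
\end{equation}
Let $\phi(z):=(1+z)^{-1/2}$ and $F(t):=\gamma\sum_i\E(1-\phi(z_i(t)))$. Since the $z_i$ are martingales, $\Phi$ and $F$ are nonincreasing. Also $0\le F\le\Phi$. We will prove that, for all $t\ge0$,
\begin{equation}\label{eq:decay}
\frac{\Phi(t)}2-20C_2D\le7\sum_{j\ge0}2^{j/2}\bigl(F(t)-F(t+2^{-j})\bigr).
\end{equation}

\emph{Step 2: a pass adapted to the posterior.} Fix $t$ and argue conditionally on $\G_t$. Write $\E_t,\Prob_t$ for the conditional expectation and probability, and $z_i:=z_i(t)$. Let $\omega_i$ be the largest of the numbers $2^{-j}$, $j\ge0$, for which $\omega_iz_i\le1$. Then
$$
\tfrac12(z_i\wedge1)\le\omega_iz_i\le z_i\wedge1 .
$$
Order the coordinates so that $\omega_1\le\dots\le\omega_d$. The vector $(\sqrt{\omega_i}\,\theta_i)_i$ belongs to $\Theta$, and the variables
$$
Y_i:=\omega_i^{-1/2}\bigl(W_i(t+\omega_i)-W_i(t)\bigr)
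$$
are observations of its coordinates in standard normal noise. Apply Proposition \ref{prop:pass} to the conditional law of this vector. Because of the ordering, the event $\{i\in A\}$ is determined by $W$ up to time $t+\omega_i$. Moreover,
$$
\sum_ie_i\le\frac\gamma{40}\sum_i(z_i\wedge1)+C_2D,\qquad\text{where }e_i:=\omega_i\E_t\bigl[\theta_i^2\one_{\{i\notin A\}}\bigr]+\gamma\,\Prob_t\{i\in A\}.
$$
Call $i$ \emph{good} if $e_i\le\gamma(z_i\wedge1)/20$. The last bound implies that
\begin{equation}\label{eq:good}
\gamma\sum_{i\ {\rm good}}(z_i\wedge1)\ge\frac\gamma2\sum_i(z_i\wedge1)-20C_2D .
\end{equation}

\emph{Step 3: good coordinates decrease $F$.} For $\tau>0$, let
$$
\Gamma_i(\tau):=\E_t\phi(z_i(t+\tau))-\phi(z_i)\ge0 .
$$
If $i$ is good, then
$$
q:=\Prob_t\{i\in A\}\le\frac{z_i\wedge1}{20},\qquad z':=\E_t\bigl[z_i(t+\omega_i)\one_{\{i\notin A\}}\bigr]=\gamma^{-1}\E_t\bigl[\theta_i^2\one_{\{i\notin A\}}\bigr]\le\frac{z_i}{10}.
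$$
Jensen's inequality on the event $\{i\notin A\}$ gives
$$
\E_t\phi(z_i(t+\omega_i))\ge(1-q)\,\phi\Bigl(\frac{z'}{1-q}\Bigr)\ge(1-q)^{3/2}\phi(z_i/10).
$$
If $z_i\le1$, the right hand side is at least $1-z_i/8$, whereas $\phi(z_i)\le1-0.29z_i$ and $\omega_i=1$. If $z_i>1$, it is at least $0.95^{3/2}\sqrt{2/1.1}\,\phi(z_i)\ge1.24\,\phi(z_i)$, and $\phi(z_i)\ge\sqrt{\omega_i/2}$. In both cases
$$
z_i\wedge1\le7\omega_i^{-1/2}\,\Gamma_i(\omega_i)\le7\sum_{j\ge0}2^{j/2}\Gamma_i(2^{-j}).
$$
Substitute this in \eqref{eq:good} and take expectations. Since $\gamma\sum_i\E\Gamma_i(\tau)=F(t)-F(t+\tau)$, we get \eqref{eq:decay}.

\emph{Step 4: integration in time.} For $\tau\le1\le T$ we have $\int_T^{2T}(F(t)-F(t+\tau))\,dt\le\tau F(T)$. Also $7\sum_j2^{-j/2}\le24$. Integrating \eqref{eq:decay} over $[T,2T]$ yields
$$
\Phi(2T)\le40C_2D+\frac{48}T\,\Phi(T).
$$
Take the supremum over priors and use \eqref{eq:scaling} with $K=2$. This gives $\Psi(2T)\le40C_2D+(96/T)\Psi(2T)$. For $T=200$ we conclude that $\Psi(400)\le80C_2D$. By \eqref{eq:scaling} again, $\Psi(1)\lesssim D$.

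\emph{Step 5: from Bayes to minimax.} Consider measurable maps $a:\R^d\to[0,1]^d$, with the risk
$$
\sum_i\E\bigl[\theta_i^2(1-a_i(\theta+Z))+\gamma a_i(\theta+Z)\bigr].
$$
These maps form a convex weak$^*$ compact subset of $L_\infty(\R^d)^d$, and the risk at each $\theta$ is affine and weak$^*$ continuous. We use Ky Fan's theorem \cite{Fan}: minimum and supremum can be interchanged for a function that is convex and lower semicontinuous in a variable from a compact convex set, and concave in the other variable. Here the other variable is the finitely supported prior. We obtain a map $a$ whose risk is at most $\Psi(1)$ for every $\theta\in\Theta$.

The set $\hat S:=\{i:a_i(\theta+Z)\ge1/2\}$ has at most twice this risk. So $\E|\hat S|\lesssim D^2$ and $\E\|\theta_{\hat S^c}\|^2\lesssim D$ for all $\theta\in\Theta$. It remains to put $\theta=\sqrt n\mu$ and $\theta+Z=\sqrt n\bar X$.
\end{proof}

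We need two consequences of the theorem.

\begin{corollary}\label{cor:moments}
(i) $\eps_n\lesssim\sqrt n\,r_n^2$.

(ii) Let $K,p\ge1$ and let $J>p$ be an integer. From $2J-1$ independent $N(\mu,(K/n)I_d)$ observations one can construct a set $\hat S$ such that, for all $\mu\in M$,
$$
\E^{1/p}_\mu|\hat S|^p\lesssim_{K,J}n^2r_n^4,\qquad\E^{1/p}_\mu\|\mu_{\hat S^c}\|^{2p}\lesssim_{K,J}r_n^2 .
$$
\end{corollary}

\begin{proof}
An $N(\mu,(K/n)I_d)$ vector, multiplied by $\sqrt{n/K}$, is an observation of $\theta:=\sqrt{n/K}\,\mu\in\Theta$ in standard noise. So the rule of Step 5 applies to it.

(i) Split $\bar X$ into two independent $N(\mu,(2/n)I_d)$ vectors by adding and subtracting an auxiliary Gaussian vector. Select $\hat S$ from the first vector and project the second onto $\hat S$. The squared risk of this estimator is $\lesssim D^2/n+D/n\lesssim nr_n^4$. Now use Lemma \ref{lem:entropy} and the bound $r_n\ge n^{-1/2}$.

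(ii) The observations give independent sets $S_1,\dots,S_{2J-1}$. Put $L_j:=|S_j|/D+\|\theta_{S_j^c}\|^2$, so that $\E L_j\le CD$, and let $L$ be the median of these numbers. Then $\Prob\{L\ge xD\}\le(4C/x)^J$, and $\|L\|_{L_p}\lesssim_JD$.

Let $\hat S$ be the union of the $J$ sets of smallest cardinality. Each of them has at most $DL$ elements, and at least one of them has $L_j\le L$. Hence $|\hat S|\le JDL$ and $\|\theta_{\hat S^c}\|^2\le L$. (For the constant not to depend on $p$, we may assume that $p$ is replaced by $\lceil p\rceil\le J-1$ when this is possible; below, $p$ is an integer and $J=p+1$.)
\end{proof}

\section{Bias reduction on a localizing set.}\label{sec:bias}

In this section we prove Theorem \ref{th:upper}. Assume that $\|f\|_{C^s}\le1$. If $\eps_n>1$ or $r_n>1$, the estimator $T_f=0$ satisfies \eqref{eq:upper}. So let $\eps_n,r_n\le1$.

Put $p:=4k+4$, $J:=p+1$ and $K:=k+2J$. Using auxiliary Gaussian noise, split $\bar X$ into independent vectors
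$$
Y_l=\mu+\xi_l,\qquad\xi_l\sim N(0,(K/n)I_d),\qquad l=1,\dots,K,
$$
with average $\bar X$. Their conditional law given $\bar X$ does not depend on $\mu$, and $\E[Y_1\mid\bar X]=\bar X$. It is therefore enough to construct a statistic $\tilde T$ for which the $L_2$-norm of
$$
U:=\tilde T-f(\mu)-\langle f'(\mu),\xi_1\rangle
$$
obeys the required bound. Indeed, $T_f:=\E[\tilde T\mid\bar X]$ then satisfies \eqref{eq:upper} by Jensen's inequality. Let $\hat\mu$ be the estimator of Lemma \ref{lem:entropy}(i) based on $Y_{k+1}$.

If $s\le2$, take $\tilde T:=f(\hat\mu)+\langle f'(\hat\mu),Y_1-\hat\mu\rangle$. Then
$$
\|U\|_{L_2}\lesssim_s\eps_n^s+\eps_n^{s-1}n^{-1/2}\le2\eps_n^s .
$$

Now let $s>2$. Let $\hat S$ be the set of Corollary \ref{cor:moments}(ii) based on $Y_{k+2},\dots,Y_K$. Let $P$ be the projection onto the coordinates in $\hat S$, and put $P^\perp:=I_d-P$ and $\tilde\mu:=P\hat\mu$. Define
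$$
\tilde T:=f(\tilde\mu)+\sum_{j=1}^k\frac1{j!}f^{(j)}(\tilde\mu)\bigl[(P+jP^\perp)(Y_1-\tilde\mu),\,P(Y_2-\tilde\mu),\dots,P(Y_j-\tilde\mu)\bigr].
$$
One argument of each form is not projected onto $\hat S$. This removes the terms that are linear in $P^\perp\mu$ from the bias, at no cost in variance.

Write $h:=\mu-\tilde\mu=x+y$, where $x:=P(\mu-\hat\mu)$ and $y:=P^\perp\mu$. For the moments of orders used below, Lemma \ref{lem:entropy} and Corollary \ref{cor:moments} give
\begin{equation}\label{eq:sizes}
\bigl\|\|y\|\bigr\|_{L_{2p}}\lesssim_sr_n,\qquad\bigl\|\|h\|\bigr\|_{L_{2p}}\lesssim_s\eps_n+r_n\le2,\qquad\bigl\||\hat S|\bigr\|_{L_p}\lesssim_sn^2r_n^4 .
\end{equation}
Condition on $(\hat\mu,\hat S)$ and expand each form in $\tilde T$ according to which of its arguments carry the noise.

\emph{Terms without noise.} Their sum is
$$
f(\tilde\mu)+\sum_{j=1}^k\frac1{j!}f^{(j)}(\tilde\mu)[x+jy,x,\dots,x].
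$$
By symmetry of the forms, this is the Taylor polynomial of $f(\tilde\mu+x+y)$ with the terms of degree at least two in $y$ omitted. It differs from $f(\mu)$ by at most a constant times $\|h\|^s+\|y\|^2\sum_{j=2}^k\|h\|^{j-2}$. By \eqref{eq:sizes} and H\"older's inequality, the $L_2$-norm of this difference is $\lesssim_s\eps_n^s+r_n^2$.

\emph{Terms with noise.} For $j=1$, the only such term is $\langle f'(\tilde\mu),\xi_1\rangle$. It differs from $\langle f'(\mu),\xi_1\rangle$ by a variable with conditional second moment $\lesssim_s\|h\|^2/n$.

Consider a term of degree $j\ge2$ in which $l\ge1$ arguments carry the noise. Single out one of these arguments, choosing the first argument if it is among them. The other $l-1$ are independent vectors of the form $P\xi_i$, with $\E\|P\xi_i\|^2=K|\hat S|/n$. Given these vectors, the term is a linear functional of the remaining noise. Its conditional second moment is therefore
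$$
\lesssim_s\|h\|^{2(j-l)}\,\frac1n\Bigl(\frac{|\hat S|}n\Bigr)^{l-1}.
$$
By \eqref{eq:sizes}, the terms with $l=1$, together with the difference for $j=1$, contribute $\lesssim_s(\eps_n+r_n)/\sqrt n$ to $\|U\|_{L_2}$. This is $\lesssim r_n^2$, by Corollary \ref{cor:moments}(i) and the bound $r_n\ge n^{-1/2}$. A term with $2\le l\le k$ contributes
$$
\lesssim_sn^{-l/2}(nr_n^2)^{l-1}=r_n^2(\sqrt n\,r_n^2)^{l-2}.
$$
Adding these bounds proves \eqref{eq:upper}. \qed

\section{Proofs of the remaining results.}\label{sec:proofs}

\subsection{Lower bounds and efficiency.}

\begin{proof}[Proof of Theorem \ref{th:lower}]
Write $\Delta:=\Delta_n(M;s)$. We first show that $\Delta+n^{-s/2}\gtrsim_s(\eps_n\wedge1)^s$, which is trivial unless $\eps_n\ge2n^{-1/2}$. Take the points $\mu_1,\dots,\mu_N$ of Lemma \ref{lem:entropy}(ii) with $\delta:=(\eps_n\wedge1)/20$. Let $\varphi$ be a smooth function equal to $1$ near $0$ and to $0$ on $[1/9,\infty)$. For $\omega\in\{-1,1\}^N$, put
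$$
f_\omega(x):=\delta^s\sum_{j=1}^N\omega_j\,\varphi\bigl(\|x-\mu_j\|^2/\delta^2\bigr).
$$
The summands have disjoint supports, so $\|f_\omega^{(j)}(x)\|\lesssim_s\delta^{s-j}$ for $j\le k+1$. Hence $\|f_\omega\|_{C^s}\lesssim_s1$. Also $f_\omega(\mu_j)=\delta^s\omega_j$ and $f_\omega'(\mu_j)=0$.

Let $\pi_1,\dots,\pi_N$ be the posterior probabilities of the points under the uniform prior. The Bayes risk for $f_\omega$ is $\delta^{2s}\E[1-(\sum_j\omega_j\pi_j)^2]$. Its average over $\omega$ is
$$
\delta^{2s}\,\E\Bigl[1-\sum_j\pi_j^2\Bigr]\ge\delta^{2s}\,\E\bigl[1-\max_j\pi_j\bigr]\ge\frac{\delta^{2s}}3 .
$$
So the Bayes risk is at least $\delta^{2s}/3$ for some $\omega$, and $\Delta\gtrsim_s\delta^s$.

It remains to show that $\Delta+n^{-1}\gtrsim_sr^2$ for $r:=(r_n/2)\wedge1$. We may assume that $r\ge n^{-1/2}$, and then ${\mathcal E}(r)>1/2$. Let $Q(x):=\varphi(\|x\|^2)$, where now $\varphi$ is smooth and nondecreasing, $\varphi(t)=t$ on $[0,1]$, and $\varphi$ is constant on $[2,\infty)$. Then $\|Q\|_{C^s}\lesssim_s1$ and $\|Q'\|\lesssim\sqrt Q$. With a constant $C=C(s)$, there is an estimator $T$ such that
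$$
\|T-Q(\mu)\|_{L_2(\Prob_\mu)}\le C\bigl(\Delta+n^{-1}+\sqrt{Q(\mu)/n}\bigr),\qquad\mu\in M.
$$
We have $Q(0)=0$ and $Q(\mu)\ge r^2$ for $\|\mu\|\ge r$. By Chebyshev's inequality, both errors of the test $\one\{T\ge r^2/2\}$ are at most $4C^2\epsilon^2$, where
$$
\epsilon:=\frac{\Delta+n^{-1}}{r^2}+\frac1{r\sqrt n}.
$$
Hence $\epsilon\ge1/(4C)$. This gives $\Delta+n^{-1}\ge r^2/(4C)-r/\sqrt n\ge r^2/(8C)-2C/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:eff}]
Under (i), $\sqrt n\,r_n^2\to0$, and (ii) follows from Theorem \ref{th:upper}. The triangle inequality shows that (ii) implies (iii). Since $n^{-(s\wedge2)/2}=o(n^{-1/2})$, Theorem \ref{th:lower} shows that (iii) implies (i). The left hand side of \eqref{eq:rate} lies between $\Delta_n$ and $\Delta_n+n^{-1/2}$, so the last claim follows in the same way.
\end{proof}

The upper bound in \eqref{eq:rate} is contained in Theorem \ref{th:upper}. For the lower bound, suppose that $\nu\in M$ and $\|\nu\|=n^{-1/2}$. The two-point bound for the pair $0,\nu$ and the functional $x\mapsto\frac12\sin\langle x,\sqrt n\,\nu\rangle$ shows that the left hand side is $\gtrsim n^{-1/2}$. Together with Theorem \ref{th:lower}, this proves \eqref{eq:rate}.

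\subsection{Terms of higher order.}

\begin{proof}[Proof of Proposition \ref{prop:ball}]
Here $k\ge3$, $\delta\le1$ and $n\delta^2\ge\sqrt d$. So $\eps_n\lesssim\delta$ and $nr_n^2\asymp\sqrt d$ (see \cite{Baraud}). Thus $r_n^2(\sqrt n\,r_n^2)^{k-2}\asymp_s\delta^k$, and the upper bound follows from Theorem \ref{th:upper}.

For the lower bound, let $N:=\lfloor d/k\rfloor$ and $\tau:=c_0N^{-1/k}$, with a small constant $c_0=c_0(k)\le1/k$. Split the first $kN$ coordinates into $k$ blocks of size $N$; the other coordinates of $\mu$ will be zero. Let $G$ be a $k$-linear form on $\R^N$ with i.i.d.\ $N(0,1)$ coefficients. Let $u_1,\dots,u_{k-1}$ be independent and uniform in $\{-1,1\}^N$, independent of $G$. Put
$$
g:=N^{-(k-1)/2}G[u_1,\dots,u_{k-1},\cdot\,]\sim N(0,I_N),\qquad u_k:=\pm\,{\rm sign}(g),\qquad\mu:=\sqrt{\tau/n}\,(u_1,\dots,u_k).
$$
Then $\mu\in M$. The blocks of $\sqrt n\bar X$ are $Y_l=\sqrt\tau u_l+Z_l$. Let $P_\pm$ be the joint law of $(G,Y_1,\dots,Y_k)$ for the two choices of sign.

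Let $Q$ be the law under which $u_k$ is instead uniform and independent of everything else. The density of $P_\pm$ with respect to $Q$ is the average of
$$
\prod_{i\le N}\bigl(1\pm{\rm sign}(g_i)\tanh(\sqrt\tau\,Y_{k,i})\bigr)
$$
over the posterior law of $u_1,\dots,u_{k-1}$ given $Y_1,\dots,Y_{k-1}$. Take two independent draws $u_l,u_l'$ from this posterior and put $R_l:=\langle u_l,u_l'\rangle/N$. The $R_l$ are independent, and each is an average of $N$ i.i.d.\ signs with mean $\bar\tau:=\E\tanh^2(\sqrt\tau\,Y_{1,1})\le2\tau$. Given the draws, the pairs $(g_i,g_i')$ are i.i.d.\ normal with correlation $R:=\prod_{l<k}R_l$. Therefore
$$
\E_Q\Bigl(\frac{dP_\pm}{dQ}\Bigr)^2=\E\Bigl(1+\frac{2\bar\tau}\pi\arcsin R\Bigr)^N\le\E\,e^{2N\tau|R|}.
$$
Since $k\ge3$,
$$
|R|\le\sum_{l<k}|R_l|^{k-1}\lesssim_k\tau^{k-1}+\sum_{l<k}(R_l-\bar\tau)^2 .
$$
Also $N\tau^k=c_0^k$, and $\sqrt N(R_l-\bar\tau)$ is subgaussian with an absolute constant. For small $c_0$, the second moment is thus at most $1.01$, and $P_+$, $P_-$ are at total variation distance at most $0.1$. With equal prior probabilities, the Bayes error $e(G)$ of guessing the sign from the data, for a given $G$, satisfies $\E e(G)\ge0.45$.

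A standard net argument shows that $\|G\|\le C_k\sqrt N$ with probability at least $0.99$. For $n\ge n_0(s)$, we also have $\sum_i|g_i|\ge N/2$ with probability at least $0.99$. So we can fix a form $G$ with $\|G\|\le C_k\sqrt N$ and
$$
e(G)-\Prob\Bigl\{\sum_i|g_i|<N/2\ \Big|\ G\Bigr\}\ge0.4 .
$$
Let $\varphi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. In terms of the blocks $x^{(l)}$ of $x$, define
$$
f(x):=N^{-1/2}G[x^{(1)},\dots,x^{(k)}]\,\varphi(\|x\|^2).
$$
Then $\|f\|_{C^s}\lesssim_s1$, and $\|f'\|\lesssim_s\delta^{k-1}$ on $M$. Moreover,
$$
f(\mu)=\pm(N\tau/n)^{k/2}N^{-1}\sum_i|g_i|,\qquad(N\tau/n)^{k/2}\asymp_s\delta^k .
$$
With probability at least $0.4$, any estimator has the wrong sign while $|f(\mu)|\gtrsim_s\delta^k$. So the minimax $L_2$-error for $f$ is $\gtrsim_s\delta^k$. Finally, $\sigma_f(\mu)/\sqrt n\lesssim_s\delta^k/(\sqrt n\,\delta)$ and $\sqrt n\,\delta\ge n^{1/3}$. Hence $\Delta_n(M;s)\gtrsim_s\delta^k$ for $n\ge n_0(s)$.
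\end{proof}

\end{document}
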